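\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\laz}{\mathbb{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\hh}{\mathcal{H}_{\bullet}}
\newcommand{\mm}{\mathfrak{m}_p}
\newcommand{\MGL}{\mathit{MGL}}
\newcommand{\rMGL}{\widetilde{\MGL}{}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Relations in Algebraic Cobordism via Quillen's congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
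We give a short proof of A.~Vishik's theorem that the Algebraic Cobordism of a
smooth variety and its graded version are modules over the Lazard ring with
relations in positive codimensions. A relation among cycles comes from a
cobordism class on the suspension of their complement, and D.~Quillen's argument
about generators applies to this class. The proof needs no Symmetric operations,
no Landweber--Novikov operations and no $BP$-theory.
\end{abstract}

\tableofcontents

\section{Introduction}

The Algebraic Cobordism $\Omega^*(X)$ of a smooth variety is a graded module over
the Lazard ring $\laz$. It is non-zero in all negative codimensions, but M.~Levine
and F.~Morel \cite{LM} showed that it needs no generators there. A.~Vishik
\cite{V} proved that it needs no relations in codimensions $\leq 0$. He deduced
this from the same statement for the module $Gr\Omega^*(X)$ associated with the
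filtration by codimension of support. We reprove both results, as Theorems
\ref{graded} and \ref{ungraded}.

The proof in \cite{V} passes to $BP$-theory, computes the Steenrod and Symmetric
operations on the powers of the ideal $(p,v_1,v_2,\ldots)$, and improves a given
relation by a double induction. The Symmetric operations \cite{SO} are themselves
obtained from the classification of all unstable operations \cite{SU,PO}.
P.~Sechin's work on higher syzygies \cite{Se} uses these operations too, and takes
Vishik's theorem as an input. In Topology the corresponding statement for $BP$ is
due to Boardman, Johnson and Wilson \cite{BJW}.

Our observation is that the question about relations is a question about
generators of another module. A relation among the components of a smooth
subvariety $Z\subset X$ is the boundary of an element of
$\MGL^{2*-1,*}(X\setminus Z)$, that is, of a cobordism class on a suspension.
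In Topology, Quillen \cite[\S5]{Q} showed that a class $x$ of degree zero is
congruent to $x^p$ modulo $p$ and decomposable elements, and on a suspension
$x^p=0$. Proposition \ref{key} is the motivic form of this statement. Its proof
amounts to pulling back one Thom class around one commutative diagram. The
theorem follows because a finitely generated divisible group is zero.

The method of Proposition \ref{key} is Quillen's, with the model of $B\mu_p$ used
by V.~Voevodsky in \cite{Vo2}. T.~Tausendpfund \cite[Lem.~3.20]{Ta} has recently
proved a motivic version of Quillen's congruence for stably finite cellular spaces,
in order to compute the coefficients of $\MGL$ over fields with enough roots of
unity. We need it with no cellularity and no roots of unity, and prove it directly,
without constructing any operation on cobordism.

Besides the basic properties of $\Omega^*$ and $\MGL$, two results are quoted. One is
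Levine's isomorphism $\Omega^*=\MGL^{2*,*}$, on which the construction of Symmetric
operations already depends (see the Introduction of \cite{SU}). The other is that
Weil restriction makes sense for pointed motivic spaces. This fact, in which
cobordism plays no role, takes the place of \cite{SU,PO,SO}.

The base field $k$ has characteristic zero, and varieties are quasi-projective.

\section{Algebraic Cobordism and \texorpdfstring{$\MGL$}{MGL}}

All modules are graded by codimension. The ring $\laz=\Omega^*(\Spec k)$ has
finitely generated graded components, and $\laz=\zz\oplus\laz_+$, where the ideal
$\laz_+$ lies in negative codimensions. For a prime $p$ we put $\mm=(p)+\laz_+$.

Let $X$ be smooth. A class belongs to $F^r\Omega^*(X)$ if it vanishes outside a
closed subset of codimension $\geq r$, and $Gr\Omega^*(X)=\bigoplus_rF^r/F^{r+1}$.
For each point $z\in X$ fix a projective resolution of singularities of its
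closure, and let $[z]\in\Omega^{\operatorname{codim}z}(X)$ be its class. We use the
following results of Levine and Morel \cite[Th.~1.2.7, Th.~3.2.7, \S4.4]{LM}.

\begin{itemize}
\item[(A)] The $\laz$-module $F^r\Omega^*(X)$ is generated by the classes $[z]$ with
$\operatorname{codim}z\geq r$. If $X$ is connected, the colimit of $\Omega^*(U)$ over
the non-empty open $U\subset X$ is $\laz$.
\end{itemize}

By \cite[Th.~3.1]{Le}, together with \cite{Ho}, the canonical morphism of oriented
theories $\Omega^*\to\MGL^{2*,*}$ is an isomorphism on smooth varieties. We identify
the two theories.

Let $\hh(k)$ be the pointed motivic homotopy category, and
$T=\aaa^1/(\aaa^1\setminus0)$. A vector bundle $V$ of rank $m$ on a smooth variety $S$
has a Thom class $u_V\in\rMGL^{2m,m}(\Th V)$ and an Euler class $e(V)\in\Omega^m(S)$.
Both are natural and multiplicative, and $u_{V\oplus V'}$ restricts to $e(V')u_V$ on
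$\Th V$. The spectrum $\MGL$ is made of the Thom spaces of tautological bundles, so
compactness gives (see \cite[Th.~5.2, \S6.3]{Vo1}):

\begin{itemize}
\item[(B)] Let $Y$ be a pointed space of finite type and $x\in\rMGL^{0,0}(Y)$. There
are a Grassmannian $G$, with tautological bundle $\gamma$ of some rank $N>0$, and a map
$g:T^N\wedge Y\to\Th\gamma$ in $\hh(k)$ such that $g^*u_\gamma=\sigma x$. Here
$\sigma$ is the Thom class on $T^N=\Th\aaa^N$.
\end{itemize}

For a pointed space $Y$, put $A^{*,*}(S)=\rMGL^{*,*}(S_+\wedge Y)$. This is a module
over $\Omega^*(S)$. Like every theory represented by an $\MGL$-module, $A$ is
homotopy invariant and has Thom isomorphisms, a projective bundle formula and Gysin
sequences \cite{MV,D1,D2}:

\begin{itemize}
\item[(C)] Multiplication by $u_V$ identifies $A^{*,*}(S)$ with
$\rMGL^{*+2m,*+m}(\Th V\wedge Y)$.
\item[(D)] $A^{*,*}(S\times\pp^q)=A^{*,*}(S)[t]/(t^{q+1})$, where $t=e(\co(1))$. The
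class of a rational point of $\pp^q$ is $t^q$, and $e(\co(i))\in it+t^2\laz_+[t]$.
\item[(E)] A smooth closed subvariety $j:Z\to S$ of codimension $r$ gives a long exact
sequence of $\Omega^*(S)$-modules, natural for transversal pull-backs,
$$
A^{*-2r,*-r}(Z)\xrightarrow{j_*}A^{*,*}(S)\to A^{*,*}(S\setminus Z)
\xrightarrow{\partial}A^{*+1-2r,*-r}(Z)\xrightarrow{j_*}\cdots,
$$
and $j_*j^*y=[Z]\cdot y$. If $j$ is the zero section of a vector bundle, then $j_*$ is
multiplication by its Euler class.
\end{itemize}

\section{Weil restriction and Quillen's congruence}

Let $\pi:E\to B$ be a finite \'etale map of smooth varieties, of constant degree
$\geq2$. For a smooth variety $S$, let $S^\pi$ be the Weil restriction of $S\times E$
along $\pi$. It is the smooth $B$-scheme of maps from the fibres of $\pi$ to $S$. The
constant maps give a diagonal $\Delta:S\times B\to S^\pi$.

A pointed map $S_+\to S'_+$ is a map to $S'$ from an open and closed part
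$S_0\subset S$. As $S_0^\pi$ is open and closed in $S^\pi$ and
$\Delta^{-1}(S_0^\pi)=S_0\times B$, both $S^\pi_+$ and $\Delta$ are natural for pointed
maps. Pointed motivic spaces are obtained from the objects $S_+$ by freely adjoining
sifted homotopy colimits and then inverting motivic equivalences. We quote the following
from \cite[Th.~3.3, Pr.~3.13]{BH}; the construction goes back to Voevodsky
\cite[\S5.2]{De}.

\begin{itemize}
\item[(F)] The extension of $S_+\mapsto S^\pi_+$ by sifted colimits preserves motivic
equivalences and smash products. It thus gives a functor $\hh(k)\to\hh(B)$,
$Y\mapsto Y^\pi$. For $Z\subset S$ closed, $(S/(S\setminus Z))^\pi$ is the quotient
$S^\pi/(S^\pi\setminus Z^\pi)$ of $S^\pi_+$, already as a Nisnevich sheaf.
\end{itemize}

Write $Y_B$ for the pull-back of $Y$ to $B$; its cohomology is that of $B_+\wedge Y$.
Natural maps and identities between functors that preserve sifted colimits extend from
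the objects $S_+$ to all spaces. So we get a natural map $\Delta:Y_B\to Y^\pi$,
compatible with smash products and with base change in $B$ (cf.\ \cite[\S6.2]{BEH}).

\begin{prop}\label{diag}
\begin{itemize}
\item[$(1)$] Let $\pi_*\co_E=\co_B\cdot1\oplus W$, and let $V$ be a vector bundle on a
smooth variety $S$. Then $(\Th V)^\pi=\Th(V^\pi)$ and
$\Delta^*u_{V^\pi}=e(V\boxtimes W)\,u_V$.
\item[$(2)$] Let $Y$ be an $S^1$-suspension, and let $b\in B$ be the image of a rational
point of $E$. Then $\Delta:Y_B\to Y^\pi$ is null-homotopic over $b$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The first claim is (F) for the zero section of $V$. Since
$(V\times B)_+\to(\Th V)_B$ is an epimorphism of sheaves, naturality shows that the
diagonal of $\Th V$ is induced by $\Delta:V\times B\to V^\pi$. The vector bundle
$V^\pi\to S^\pi$ restricts on $S\times B$ to
$V\boxtimes\pi_*\co_E=V\oplus(V\boxtimes W)$, and $\Delta$ is the inclusion of the first
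summand.

(2) The fibre of $\pi$ over $b$ is the disjoint union of $b$ and a non-empty cover
$\pi'$ of $b$. So, over $b$, we have $Y^\pi=Y\wedge Y^{\pi'}$, and $\Delta$ factors
through the usual diagonal $Y\to Y\wedge Y$. Indeed, this holds naturally for the
objects $S_+$. The diagonal of a suspension is null-homotopic, because that of $S^1$ is.
\end{proof}

\begin{prop}\label{key}
Let $U$ be a smooth variety, and $M^n=\MGL^{2n-1,n}(U)$. Then $M^n\subset\mm M^*$ for
every $n\leq0$ and every prime $p$.
\end{prop}

\begin{proof}
Let $A$ be the theory defined by $Y=T^{-n}\wedge S^1\wedge U_+$, so that
$A^{2i,i}(\Spec k)=M^{n+i}$. Take $x\in M^n=\rMGL^{0,0}(Y)$, and choose
$g:T^N\wedge Y\to\Th\gamma$ as in (B). Put $q=N(p-1)$, and consider the cover
$$
\pi:E=\aaa^{q+1}\setminus0\longrightarrow B=E/\mu_p.
$$
The variety $B$ is the complement of the zero section in the line bundle $\co(-p)$ on
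$\pp^q$, and $\pi_*\co_E$ is the pull-back of $\co\oplus W$, where
$W=\co(1)\oplus\dots\oplus\co(p-1)$. By (D), $e(W)^N=ct^q$, where $c=((p-1)!)^N$ is
prime to $p$.

On $G\times\pp^q$ write $e(\gamma\boxtimes W)=\sum_{i=0}^qa_it^i$, with
$a_i\in\Omega^{q-i}(G)$. Define $x_i\in M^*$ and $f\in A^{2q,q}(\pp^q)$ by
$$
\sigma x_i=g^*(a_iu_\gamma),\qquad f=\sum_{i=0}^qx_it^i.
$$
Over a rational point of $G$ the class $e(\gamma\boxtimes W)$ becomes $e(W)^N$, so
$a_q\in\Omega^0(G)$ restricts there to $c$. By (A), $a_q-c\in\laz_+\Omega^*(G)$, and
hence
\begin{equation}\label{top}
x_q\equiv cx\pmod{\laz_+M^*}.
\end{equation}
It is enough to show that $f|_B=0$. Indeed, by (E), $f$ is then a multiple of
$e(\co(-p))\in\mm[t]$ in $M^*[t]/(t^{q+1})$. So $x_q\in\mm M^*$, and
$x\in\mm M^*$ by (\ref{top}).

Naturality of $\Delta$ gives a commutative diagram over $B$:
$$
\xymatrix@C=3pc{
T^N_B\wedge Y_B\ar[r]^-{\Delta\wedge1}\ar[d]_{g}&
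(T^N)^\pi\wedge Y_B\ar[r]^-{1\wedge\Delta}&
(T^N\wedge Y)^\pi\ar[d]^{g^\pi}\\
(\Th\gamma)_B\ar[rr]^{\Delta}&&\Th(\gamma^\pi).
}
$$
We pull back $u_{\gamma^\pi}$ to the upper left corner, using Proposition
\ref{diag}(1) for $\gamma$ and for $\aaa^N$. The lower route gives
$g^*(e(\gamma\boxtimes W)u_\gamma)=\sigma f|_B$. On the upper route, (C) shows that the
class obtained on $(T^N)^\pi\wedge Y_B$ is $u_{(\aaa^N)^\pi}\cdot y_0$ for a unique
$y_0\in A^{0,0}(B)$. It pulls back further to $\sigma e(W)^Ny_0$. By Proposition
\ref{diag}(2), $y_0$ vanishes at the point $b=\pi(1,0,\dots,0)$. Setting $y=cy_0$, we
get
$$
f|_B=t^qy,\qquad y|_b=0.
$$

Now apply the boundary map $\partial$ for the zero section of $\co(-p)$. It kills
$f|_B$, so $t^q\,\partial y=0$. By (D), this means that $\partial y$ has no constant term.
In other words, $\partial y$ vanishes at the point of $\pp^q$ under $b$. Let
$j:C\to B$ be the fibre over this point, so that $C\cong\aaa^1\setminus0$. By (E), $j^*y$
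has zero boundary and extends to $\aaa^1$. It is therefore constant, and equal to
$y|_b=0$. Since $t^q=[C]$ on $B$, we conclude that $f|_B=[C]\cdot y=j_*j^*y=0$.
\end{proof}

\section{Graded Algebraic Cobordism}

Let $X$ be a smooth variety. Denote by $P_r$ the free $\laz$-module on the points of $X$
of codimension $r$, with generators in degree $r$. By (A), the map $\rho:z\mapsto[z]$
induces a surjection $P_r\to F^r/F^{r+1}$. Let $R_r$ be its kernel.

\begin{thm}[{\cite[Th.~4.1]{V}}]\label{graded}
Each $\laz$-module $R_r$ is generated in positive codimensions. Consequently, there is an
exact sequence of graded $\laz$-modules
$$
N_1\to N_0\to Gr\Omega^*(X)\to0,
$$
where $N_0$ is free on generators of non-negative codimensions and $N_1$ is free on
generators of positive codimensions.
\end{thm}

\begin{proof}
For a finite set $J$ of points of codimension $r$, put $P=\bigoplus_{z\in J}\laz\cdot z$
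and $R=R_r\cap P$. As $R_r$ is the union of these submodules, it is enough to treat $R$.
Let $n\leq0$. We claim that
\begin{equation}\label{claim}
R^n\subset\mm R\qquad\text{for every prime }p.
\end{equation}

Take $\alpha\in R^n$. Removing a closed subset of codimension $>r$ from $X$ does not
affect whether a class lies in $F^{r+1}$, and so does not change $R$. We may thus assume
that $\rho(\alpha)=0$ in $\Omega^*(X)$, and that the closures of the points of $J$ are
disjoint, smooth and equal to their chosen resolutions. Let $j:Z\to X$ be their union.
Then $P$ is the submodule of locally constant classes in $\Omega^{*-r}(Z)$, and
$\rho=j_*$ on $P$. By (E), we have an exact sequence of $\laz$-modules
$$
M^*\xrightarrow{\ \partial\ }\Omega^{*-r}(Z)\xrightarrow{\ j_*\ }\Omega^*(X),
\qquad M^*=\MGL^{2*-1,*}(X\setminus Z).
$$
By (A), restriction to the generic points is an $\laz$-linear retraction
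$\varepsilon:\Omega^{*-r}(Z)\to P$. For any $a$, the class $a-\varepsilon(a)$ vanishes on a
dense open subset of $Z$, so $j_*a\equiv\rho\varepsilon(a)$ modulo $F^{r+1}$. Therefore
$\varepsilon\partial$ maps $M^*$ into $R$. Since $j_*\alpha=0$, we have
$\alpha=\varepsilon\partial(x)$ for some $x\in M^n$. By Proposition \ref{key},
$x\in\mm M^*$. This proves (\ref{claim}).

The abelian group $(R/\laz_+R)^n$ is finitely generated, being a subquotient of $P^n$. By
(\ref{claim}), it is divisible by every prime, and so it is zero. Thus every element of
$R$ of codimension $n\leq0$ is an $\laz$-linear combination of elements of $R$ of larger
codimension. Descending induction on $n$ finishes the proof.
\end{proof}

In particular, the kernel of $\CH^*(X)\otimes_\zz\laz\to Gr\Omega^*(X)$ is generated in
positive codimensions, since it is a quotient of $\bigoplus_rR_r$.

\begin{rem}
For a reader who prefers to assume the Symmetric operations, the reduction to
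(\ref{claim}) still removes $BP$-theory and the double induction from \cite{V}. In the
notation of that paper, localize at $p$, let $r>0$ and $d=r-n$, and apply $St$ and $\Phi$
to the coefficients of $\alpha=\sum u_zz$. By \cite[Pr.~7.14]{SO}, the coefficients of
$\sum\Phi(u_z)z$ at $t^i$ lie in $R$ for $i\leq-r(p-1)$. By \cite[Th.~7.1]{SO},
$St=-[p]\cdot\Phi$ in negative powers of $t$, and $[p]\in\mm[[t]]$. So the coefficient of
$\sum St(u_z)z$ at $t^{-d(p-1)}$ lies in $\mm R$. This coefficient is a unit multiple of
$\alpha$ plus an $\laz_+$-linear combination of Landweber--Novikov operations applied to
$\alpha$. These operations preserve $R$, whence $\alpha\in\mm R$.
\end{rem}

\begin{thm}[{\cite[Th.~4.3]{V}}]\label{ungraded}
For a smooth variety $X$, the $\laz$-module $\Omega^*(X)$ has a presentation with
generators in non-negative codimensions and relations in positive codimensions.
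\end{thm}

\begin{proof}
Let $K$ be the kernel of the surjection $\rho:\bigoplus_sP_s\to\Omega^*(X)$. The submodules
$K_r=K\cap\bigoplus_{s\geq r}P_s$ form a finite filtration of $K$. Projection to $P_r$
embeds $K_r/K_{r+1}$ into $R_r$. This map is onto, because
$F^{r+1}=\rho(\bigoplus_{s>r}P_s)$ by (A). By Theorem \ref{graded}, all the quotients
$K_r/K_{r+1}$ are generated in positive codimensions, and hence so is $K$.
\end{proof}

The computation for curves follows as in \cite{V}.

\begin{cor}[{\cite[Th.~4.4]{V}}]
If $X$ is a smooth connected curve, then
$\Omega^*(X)=\laz\cdot1\oplus(\CH_0(X)\otimes_\zz\laz)$.
\end{cor}

\begin{proof}
By (A), $\Omega^*(X)=\laz\cdot1\oplus P_1/R_1$. The module $R_1$ is generated in
codimension $1$, where the quotient $P_1/R_1$ is $\Omega^1(X)=\CH_0(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEH} T.~Bachmann, E.~Elmanto, J.~Heller, \emph{Motivic colimits and extended
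powers}, arXiv:2104.01057.

\bibitem{BH} T.~Bachmann, M.~Hoyois, \emph{Norms in motivic homotopy theory},
Ast\'erisque \textbf{425} (2021).

\bibitem{BJW} J.~M.~Boardman, D.~C.~Johnson, W.~S.~Wilson, \emph{Unstable operations in
generalized cohomology}, in: Handbook of Algebraic Topology, North-Holland, 1995.

\bibitem{D1} F.~D\'eglise, \emph{Orientation theory in arithmetic geometry},
arXiv:1111.4203.

\bibitem{D2} F.~D\'eglise, \emph{Bivariant theories in motivic stable homotopy},
Doc. Math. \textbf{23} (2018).

\bibitem{De} P.~Deligne, \emph{Voevodsky's lectures on motivic cohomology 2000/2001},
in: Algebraic Topology, Abel Symp. \textbf{4}, Springer, 2009.

\bibitem{Ho} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology},
J. reine angew. Math. \textbf{702} (2015).

\bibitem{Le} M.~Levine, \emph{Comparison of cobordism theories},
J. Algebra \textbf{322} (2009).

\bibitem{LM} M.~Levine, F.~Morel, \emph{Algebraic cobordism},
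Springer Monographs in Mathematics, Springer, 2007.

\bibitem{MV} F.~Morel, V.~Voevodsky, \emph{$\aaa^1$-homotopy theory of schemes},
Publ. Math. IH\'ES \textbf{90} (1999).

\bibitem{Q} D.~Quillen, \emph{Elementary proofs of some results of cobordism theory using
Steenrod operations}, Adv. Math. \textbf{7} (1971).

\bibitem{Se} P.~Sechin, \emph{On the structure of algebraic cobordism},
Adv. Math. \textbf{333} (2018).

\bibitem{Ta} T.~Tausendpfund, \emph{Motivic $C_p$-power operations in $\mathrm{MGL}$},
arXiv:2610.35903.

\bibitem{V} A.~Vishik, \emph{Algebraic Cobordism as a module over the Lazard ring},
Math. Ann. \textbf{363} (2015); arXiv:1409.0156.

\bibitem{SO} A.~Vishik, \emph{Symmetric operations for all primes and Steenrod operations
in Algebraic Cobordism}, Compositio Math. \textbf{152} (2016).

\bibitem{SU} A.~Vishik, \emph{Stable and unstable operations in Algebraic Cobordism},
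Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019).

\bibitem{PO} A.~Vishik, \emph{Operations and poly-operations in Algebraic Cobordism},
Adv. Math. \textbf{366} (2020).

\bibitem{Vo1} V.~Voevodsky, \emph{$\aaa^1$-homotopy theory},
Doc. Math., Extra Vol. ICM~I (1998).

\bibitem{Vo2} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology},
Publ. Math. IH\'ES \textbf{98} (2003).

\end{thebibliography}

\end{document}
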